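\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\Re{\mathrm{Re}}
\def\bsl{\backslash}
\def\us{{\underline{s}}}
\def\fO{{\mathfrak{O}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fd{{\mathfrak{d}}}
\def\fe{{\mathfrak{e}}}
\def\ff{{\mathfrak{f}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fp{{\mathfrak{p}}}
\newcommand{\wsum}{\sideset{}{^*}\sum}

\title[The explicit formula for the Shintani double zeta functions]
{A counting proof of the explicit formula\\ for the Shintani double zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

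\begin{abstract}
Kim, Tsuzuki and Wakatsuki expressed the Shintani double zeta functions of a
number field, with arbitrary ramification, as series of quadratic Hecke
$L$-functions. We prove their formula by a finite count, in the same generality
and with the same domain of absolute convergence. The Dirichlet coefficient at
a coprime pair of ideals is a signed count of square roots in a ray class
group. The shape of the formula then comes from two ways of removing a common
factor from a pair of ideals. No zeta integral is used, and the dyadic places
need no separate treatment.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $A(m,n)$ for the number of square roots of $n$ in $\Z/m\Z$. Among the
Dirichlet series in $\us=(s_1,s_2)$ which Shintani \cite{Shintani} attached to
binary quadratic forms are
\begin{equation}\label{eq:shintani}
\xi_j^*(\us)=\sum_{m,n\geq1}\frac{A(m,(-1)^{j-1}n)}{m^{s_1}(4n)^{s_2}}
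\qquad(j=1,2).
\end{equation}
They have since been related to metaplectic Eisenstein series (Ibukiyama--Saito
\cite{IS}, Diamantis--Goldfeld \cite{DG}) and to Weyl group multiple Dirichlet
series of type $A_2$ (Wen \cite{Wen}). Kim, Tsuzuki and Wakatsuki \cite{KTW}
extended the definition to any number field $F$ and any finite set $S$ of places
containing the infinite ones. Their main theorem writes the resulting series in
terms of quadratic $L$-functions of the variable $s_2$. The purpose of this
paper is to give a short elementary proof of that theorem.

We describe the result for $F=\Q$ here; from Section \ref{sec:prelim} on, $F$ is
arbitrary. Let $V$ be the space of symmetric matrices
$x=\left(\begin{smallmatrix}x_1&x_{12}\\x_{12}&x_2\end{smallmatrix}\right)$, and
let $G$ be the group of pairs $(a,h)\in\GL(1)\times\GL(2)$ with
$h=\left(\begin{smallmatrix}1&0\\b&c\end{smallmatrix}\right)$, acting by
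$x\mapsto ahx\,{}^t\!h$. This action multiplies the polynomials
\[
P_1(x)=x_1,\qquad P_2(x)=x_{12}^2-x_1x_2
\]
by $a$ and $a^2c^2$ respectively. Let $R$ be the ring of $S$-integers and
$\omega_S$ a real valued character of $\prod_{v\in S}\Q_v^\times$. The series in
question is
\[
\tilde\xi^S(\us,\omega_S)=2^{1-|S|}\sum_x
\frac{\omega_S(P_2(x))}{\#(G(R)_x)\,|P_1(x)|_S^{s_1}\,|P_2(x)|_S^{s_2}},
\]
where $x$ represents the $G(R)$-orbits in $V(R)$ on which $P_1P_2\neq0$, and
$G(R)_x$ is the stabilizer. A superscript $S$ on an $L$-function or a conductor
means that the factors at $S$ are omitted.

\begin{thm}[{\cite[Theorem 1.1]{KTW}}]\label{thm:intro}
For $\Re(s_1)>1$ and $\Re(s_2)>1$,
\[
\tilde\xi^S(\us,\omega_S)=\zeta^S(s_1)\,\zeta^S(2s_1+2s_2-1)
\sum_\chi\frac{L^S(s_2,\chi)}{L^S(2s_1+s_2,\chi)\,(f_\chi^S)^{s_1}},
\]
the sum being over the real valued idele class characters with $S$-component
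$\omega_S$.
\end{thm}

The general statement, \cite[Theorem 4.3]{KTW}, is proved below as Theorem
\ref{thm:main}. The idea is already visible for \eqref{eq:shintani}. Call
$(m,n)$ \emph{reduced} if no prime $p$ satisfies both $p^2\mid m$ and $p\mid n$.
For such a pair,
\begin{equation}\label{eq:model}
A(m,n)=\sum_{f_\chi\mid m}\chi(n),
\end{equation}
with $\chi$ running over primitive real Dirichlet characters. If $m$ and $n$ are
coprime, this is the usual count of square roots in the group $(\Z/m\Z)^\times$;
and a common prime can be deleted from $m$ without changing either side. Now
there are two ways to pass from all pairs to reduced pairs $(m,n)$.
\begin{itemize}
\item A pair at which $A$ does not vanish is uniquely of the form
$(d^2m,d^2n)$, and $A(d^2m,d^2n)=d\,A(m,n)$. This produces
$\zeta(2s_1+2s_2-1)$.
\item An arbitrary pair is uniquely of the form $(e^2m,en)$. Hence the sum of
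$\chi(n)m^{-s_1}n^{-s_2}$ over reduced pairs is
$\zeta(s_1)L(s_2,\chi)/L(2s_1+s_2,\chi)$.
\end{itemize}
Over a number field one must also deal with units and ideal classes. We do so by
rescaling the square root to $1$, which turns the analogue of \eqref{eq:model}
into a count in a ray class group.

The proof in \cite{KTW} evaluates an adelic zeta integral in two ways. It needs
the convergence and unfolding of that integral (Proposition 4.1 and Lemma 4.2
there), local zeta integrals and test functions (Lemmas 3.1--3.3), an extension
of an integration formula of Labesse and Langlands (\S4.2 and Lemma 4.5), and a
case-by-case evaluation of a $p$-adic triple integral (Theorem 3.11). None of
these is needed here. We use only the textbook facts listed in
\S\ref{sec:notations}. The meromorphic continuation and the applications in
\cite{KTW} are separate results, which we do not discuss.

The idea of applying Fourier analysis modulo squares to this problem is due to
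\cite{KTW}, and our orthogonality relation \eqref{eq:orth} is a finite
counterpart of their use of the Labesse--Langlands formula. The description of
orbits by congruences is Shintani's when $R=\Z$, and Lemma \ref{lem:common} is
the classical reduction of a quadratic congruence, written for ideals. Formulas
with quadratic $L$-functions of the other variable $s_1$ were found earlier by
Ibukiyama and Saito \cite[p.~291]{IS} and Taniguchi
\cite[Proposition B.9]{Taniguchi}. O'Dorney \cite{OD} proves a reflection theorem
for the same space by Poisson summation on adelic cohomology. These zeta
functions are also the subject of Hiramoto \cite{Hiramoto} and of Tsuzuki's
lectures \cite{Tsuzuki}. We could not consult the last two texts or the journal
version of \cite{KTW}; our comparison and our numbered references concern its
arXiv version, which contains the only proof of the general theorem known to us.

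The paper is arranged as follows. Section \ref{sec:prelim} fixes notation.
Section \ref{sec:cong} proves the number field version of \eqref{eq:model}.
Section \ref{sec:zeta} identifies the coefficients of the zeta functions and
deduces the explicit formula.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}\label{sec:notations}
Fix a number field $F$, with adele ring $\A$, and a finite set $S$ of places
containing all the infinite ones. We write $|\;|_v$ for the normalized absolute
value of $F_v$, and put $F_S=\prod_{v\in S}F_v$ and
$|\;|_S=\prod_{v\in S}|\;|_v$. For finite $v$, the valuation ring is $\fO_v$ and
its residue field has $q_v$ elements.

Let $R$ be the ring of $S$-integers. An \emph{ideal} is a non-zero fractional
ideal of $R$. The letters $\fm,\fn,\fd,\fe$ are reserved for integral ideals,
and $\fp$ for prime ideals, which we identify with the places outside $S$. The
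absolute norm $N$ satisfies $N(zR)=|z|_S$ for $z\in F^\times$. We use the
following standard facts (see \cite[I \S11, II \S3, II \S5, VI \S1]{Neukirch}).
\begin{itemize}
\item $F$ is dense in any finite product of distinct completions.
\item The class group and the ray class groups of $R$ are finite.
\item $R^\times$ is finitely generated of rank $|S|-1$.
\item $[F_v^\times:(F_v^\times)^2]=4/|2|_v$ for all $v$, and
$[\fO_v^\times:(\fO_v^\times)^2]=2/|2|_v$ for finite $v$.
\end{itemize}

\subsection{Hecke characters}\label{sec:hecke}
Fix a character $\omega=\omega_S$ of $F_S^\times/(F_S^\times)^2$. Let
$X(\omega)$ be the set of continuous characters
$\chi=\otimes_v\chi_v:\A^\times/F^\times\to\{\pm1\}$ with
$\otimes_{v\in S}\chi_v=\omega$. The part of the conductor of $\chi$ outside $S$
is an integral ideal $\ff_\chi^S$. We view $\chi$ as a completely multiplicative
function on integral ideals: $\chi(\fp)$ is $0$ if $\fp\mid\ff_\chi^S$, and is
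the value of $\chi_\fp$ at a prime element otherwise. For $\Re(s)>1$,
\[
L^S(s,\chi)=\sum_\fn\chi(\fn)N(\fn)^{-s},\qquad
\zeta_F^S(s)=\sum_\fn N(\fn)^{-s},
\]
and these functions have no zeros there, by their Euler products.

We recall how to pass from ideles to ideals. Let $I(\fm)$ be the group of ideals
prime to $\fm$, let $J(\fm)$ be the open group of ideles whose component lies in
$1+\fm\fO_v$ for every $v\mid\fm$, and put $F^\times(\fm)=F^\times\cap J(\fm)$.
By density, $\A^\times=F^\times J(\fm)$. The natural map
$J(\fm)\to F_S^\times\times I(\fm)$ is onto, with kernel
$U(\fm)=\prod_{v\notin S}(\fO_v^\times\cap(1+\fm\fO_v))$. Hence
\[
\A^\times/F^\times U(\fm)\cong(F_S^\times\times I(\fm))/F^\times(\fm),
\]
and passing to the values on ideals gives a bijection
\begin{multline}\label{eq:dict}
\{\chi\in X(\omega):\ff_\chi^S\mid\fm\}\\
\longleftrightarrow\
\{\psi\in\mathrm{Hom}(I(\fm),\{\pm1\}):
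\psi(zR)=\omega(z)\text{ for all }z\in F^\times(\fm)\}.
\end{multline}

\subsection{Weighted sums over orbits}
If a group $H$ acts on a set $T$ with finite stabilizers, a star on a sum over
$H\bsl T$ means that the orbit of $t$ has weight $1/\#H_t$. Let $p:T\to Y$ be an
equivariant map. The $H$-orbits above the orbit of $y\in Y$ correspond to the
$H_y$-orbits in $p^{-1}(y)$, with the same stabilizers. Thus, for an invariant
function $f$,
\begin{equation}\label{eq:fibre}
\wsum_{t\in H\bsl T}f(t)=\sum_{y\in H\bsl Y}\ \wsum_{t\in H_y\bsl p^{-1}(y)}f(t).
\end{equation}

\section{Some results for quadratic congruences}\label{sec:cong}

\subsection{The counting function}
Let $T(\fm,\fn)$ be the set of triples $(\fc,n,y)$, with $\fc$ an ideal,
$n\in F^\times$ and $y\in\fc/\fm\fc$, such that
\begin{equation}\label{eq:triple}
nR=\fn\fc^2,\qquad y^2\equiv n\pmod{\fm\fc^2}.
\end{equation}
An element $z\in F^\times$ acts by $(\fc,n,y)\mapsto(z\fc,z^2n,zy)$. Define
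\[
A_\omega(\fm,\fn):=2^{1-|S|}\wsum_{(\fc,n,y)\in F^\times\bsl T(\fm,\fn)}\omega(n).
\]
Every pair $(\fc,n)$ has stabilizer $\{\pm1\}$. So if $A(\fm;\fc,n)$ denotes the
number of $y\in\fc/\fm\fc$ solving the congruence in \eqref{eq:triple}, then
\eqref{eq:fibre} gives
\begin{equation}\label{eq:unweighted}
A_\omega(\fm,\fn)=2^{-|S|}
\sum_{\substack{(\fc,n)\bmod F^\times\\ nR=\fn\fc^2}}\omega(n)\,A(\fm;\fc,n).
\end{equation}
These sums are finite, because the class group and $R^\times/(R^\times)^2$ are
finite.

\begin{lem}\label{lem:common}
For any $\fm$, $\fn$ and any prime $\fp$, the following hold.
\begin{itemize}
\item[(i)] $A_\omega(\fp^2\fm,\fp^2\fn)=N(\fp)\,A_\omega(\fm,\fn)$.
\item[(ii)] $A_\omega(\fp^2\fm,\fp\fn)=0$ if $\fp\nmid\fn$.
\item[(iii)] $A_\omega(\fp\fm,\fp\fn)=A_\omega(\fm,\fp\fn)$ if $\fp\nmid\fm$.
\end{itemize}
\end{lem}

\begin{proof}
We use \eqref{eq:unweighted}. In each case, a solution $y$ counted on the left
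satisfies $y^2\in\fp\fc^2$, and hence $y\in\fp\fc$.

(i) The modulus of the congruence is $\fm(\fp\fc)^2$, so it is a condition on the
image of $y$ under the $N(\fp)$-to-one map
$\fp\fc/\fp^2\fm\fc\to\fp\fc/\fp\fm\fc$. Thus
$A(\fp^2\fm;\fc,n)=N(\fp)A(\fm;\fp\fc,n)$. Now reindex the sum by
$(\fc,n)\mapsto(\fp\fc,n)$.

(ii) A solution would force $n\in\fp^2\fc^2$, whereas $nR=\fp\fn\fc^2$.

(iii) The only solution in $\fc/\fp\fc$ is $y=0$, so
$A(\fp\fm;\fc,n)=A(\fm;\fc,n)$ by the Chinese remainder theorem.
\end{proof}

\subsection{Explicit formula for reduced pairs}
We call $(\fm,\fn)$ \emph{reduced} if no prime $\fp$ satisfies both
$\fp^2\mid\fm$ and $\fp\mid\fn$.

\begin{prop}\label{prop:reduced}
If $(\fm,\fn)$ is reduced, then
\[
A_\omega(\fm,\fn)=\sum_{\chi\in X(\omega),\ \ff_\chi^S\mid\fm}\chi(\fn).
\]
\end{prop}

\begin{proof}
A common prime factor $\fp$ of $\fm$ and $\fn$ divides $\fm$ exactly once.
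Deleting it from $\fm$ preserves the left side by Lemma \ref{lem:common} (iii).
It also preserves the right side, since the characters lost are ramified at
$\fp$ and so vanish at $\fn$. We may therefore assume that $\fm$ and $\fn$ are
coprime.

Let $(\fc,n,y)\in T(\fm,\fn)$, and represent $y$ by a non-zero element of $\fc$.
By \eqref{eq:triple}, this element generates $\fc\fO_v$ for every $v\mid\fm$.
Acting by its inverse moves the triple into the subset
\[
T_1=\{(\fc,n,1):\fc\in I(\fm),\ n\in F^\times(\fm),\ nR=\fn\fc^2\},
\]
where for $\fc\in I(\fm)$ we identify $\fc/\fm\fc$ with
$\prod_{v\mid\fm}\fO_v/\fm\fO_v$. An element $z\in F^\times$ carries a point of
$T_1$ into $T_1$ if and only if $z\in F^\times(\fm)$. So the weighted sum
defining $A_\omega(\fm,\fn)$ may be taken over $F^\times(\fm)\bsl T_1$.

Put $E=R^\times\cap F^\times(\fm)$ and $P=\{zR:z\in F^\times(\fm)\}$, and let
$C=I(\fm)/P$ be the ray class group. Apply \eqref{eq:fibre} to the map
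$(\fc,n,1)\mapsto\fc$. The stabilizer of $\fc$ is $E$. The fibre is empty unless
$\fn\fc^2\in P$, and in that case it is a coset $n_\fc E$, on which $u\in E$ acts
as multiplication by $u^2$. Writing $E[2]=E\cap\{\pm1\}$, we get
\[
A_\omega(\fm,\fn)=\sum_{[\fc]\in C,\ \fn\fc^2\in P}\omega(n_\fc)\cdot
\frac{2^{1-|S|}}{\#E[2]}\sum_{u\in E/E^2}\omega(u).
\]
If $\omega$ is non-trivial on $E$, this vanishes and the sets in
\eqref{eq:dict} are empty, so the proposition holds.

Suppose that $\omega$ is trivial on $E$, and view it as a character of
$P\cong F^\times(\fm)/E$. Since $E$ has finite index in $R^\times$, it has rank
$|S|-1$, whence $[E:E^2]=2^{|S|-1}\#E[2]$. The factor after $\omega(n_\fc)$ is
therefore $1$. Let $\psi$ run over the $\#C$ characters of $I(\fm)$ which extend
$\omega$. Their average is $\omega$ on $P$ and $0$ outside $P$, and each $\psi^2$
is a character of $C$. Hence
\begin{equation}\label{eq:orth}
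A_\omega(\fm,\fn)=\sum_\psi\psi(\fn)\,\frac1{\#C}\sum_{[\fc]\in C}\psi^2(\fc)
=\sum_{\psi^2=1}\psi(\fn).
\end{equation}
By \eqref{eq:dict}, this is the assertion.
\end{proof}

\section{Shintani double zeta functions}\label{sec:zeta}

\subsection{The zeta functions and their coefficients}
Regard $G$, $V$, $P_1$ and $P_2$ as defined over $F$. Let $\fa$ and $\fb$ each
run over a set of representatives for the ideal classes of $R$. The group
\[
\Gamma_\fb=\left\{\left(a,\left(\begin{smallmatrix}1&0\\b&c\end{smallmatrix}\right)\right):
a,c\in R^\times,\ b\in\fb\right\}
\]
acts on
\[
L_{\fa,\fb}=\{x\in V(F):x_1\in\fa,\ x_{12}\in\fa\fb,\ x_2\in\fa\fb^2,\
P_1(x)P_2(x)\neq0\}
\]
and preserves the integral ideals $\fm(x)=P_1(x)\fa^{-1}$ and
$\fn(x)=P_2(x)(\fa\fb)^{-2}$. For $\delta_S\in F_S^\times/(F_S^\times)^2$, the
Shintani double zeta function is
\begin{equation}\label{eq:xi}
\xi^S(\us,\delta_S):=\sum_{\fa,\fb}\
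\wsum_{\substack{x\in\Gamma_\fb\bsl L_{\fa,\fb}\\P_2(x)\in\delta_S(F_S^\times)^2}}
\frac1{N(\fm(x))^{s_1}N(\fn(x))^{s_2}}.
\end{equation}
As in \cite{KTW}, we put
\begin{equation}\label{eq:tildexi}
\tilde\xi^S(\us,\omega):=\frac{2^{|S|+1}}{[F_S^\times:(F_S^\times)^2]\,|2|_S}
\sum_{\delta_S}\omega(\delta_S)\,\xi^S(\us,\delta_S).
\end{equation}
The constant in front equals $2^{1-|S|}$, by the index formula in
\S\ref{sec:notations}.

\begin{remark}
In \cite[\S4.1]{KTW} the classes are represented by ideles $\alpha_j$ of norm $1$
with trivial $S$-component. Take for $\fa$ and $\fb$ the ideals of
$\alpha_j^{-1}$ and $\alpha_k^{-1}$. Then $\Gamma_\fb$ is the group
$\Gamma_{S,jk}$ of that paper, $L_{\fa,\fb}$ is the part of its lattice
$L_{S,jk}$ where $P_1P_2\neq0$, and the norms in \eqref{eq:xi} are $|P_1(x)|_S$
and $|P_2(x)|_S$. So the two definitions agree term by term. We allow arbitrary
representatives because those of norm $1$ need not exist: in $\Z[\sqrt{-5}]$ an
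ideal of norm $1$ has the form $\fc/\bar\fc$, and so is principal. The next lemma
shows that \eqref{eq:xi} does not depend on the choice.
\end{remark}

\begin{lem}\label{lem:coeff}
The terms of $\tilde\xi^S(\us,\omega)$ with $\fm(x)=\fm$ and $\fn(x)=\fn$ are
finite in number, and their sum is
$A_\omega(\fm,\fn)N(\fm)^{-s_1}N(\fn)^{-s_2}$.
\end{lem}

\begin{proof}
The condition $x_1R=\fm\fa$ singles out one representative $\fa$ and determines
$x_1$ up to a unit. By \eqref{eq:fibre}, we may fix $x_1$ and replace
$\Gamma_\fb$ by its subgroup $a=1$. As $\fb$ varies, $\fc=\fa\fb$ runs over
representatives for the ideal classes. Since $x_1\fa\fb^2=\fm\fc^2$, the map
$x\mapsto(n,y)=(P_2(x),x_{12})$ identifies the remaining points $x$ with the
pairs in $F^\times\times\fc$ satisfying \eqref{eq:triple}. The action becomes
\[
(n,y)\longmapsto(c^2n,\ cy+bx_1)\qquad(c\in R^\times,\ b\in\fb).
\]
The normal subgroup $c=1$ acts freely, translating $y$ by $x_1\fb=\fm\fc$.
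Dividing by it changes neither the set of orbits nor the orders of the
stabilizers, and leaves $R^\times$ acting on the triples in $T(\fm,\fn)$ with
first entry $\fc$. As $R^\times$ is the stabilizer of $\fc$ in $F^\times$, the
lemma follows from \eqref{eq:fibre} applied to $(\fc,n,y)\mapsto\fc$.
\end{proof}

\subsection{Explicit formula}

\begin{thm}\label{thm:main}
Let $F$ be a number field, $S$ a finite set of places containing the infinite
ones, and $\omega$ a character of $F_S^\times/(F_S^\times)^2$. For $\Re(s_1)>1$
and $\Re(s_2)>1$,
\[
\tilde\xi^S(\us,\omega)=\zeta_F^S(s_1)\,\zeta_F^S(2s_1+2s_2-1)
\sum_{\chi\in X(\omega)}
\frac{L^S(s_2,\chi)}{L^S(2s_1+s_2,\chi)\,N(\ff_\chi^S)^{s_1}}.
\]
The sum over $\chi$ and the series \eqref{eq:xi} converge absolutely in this
domain.
\end{thm}

\begin{proof}
We first compute with formal series indexed by pairs of integral ideals, and
check convergence at the end.

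Every pair is uniquely of the form $(\fd^2\fm,\fd^2\fn)$ with $\gcd(\fm,\fn)$
squarefree. By Lemma \ref{lem:coeff} and Lemma \ref{lem:common} (i), its
coefficient in $\tilde\xi^S(\us,\omega)$ is $N(\fd)A_\omega(\fm,\fn)$. The pairs
with squarefree greatest common divisor include all reduced pairs, and
$A_\omega$ vanishes at the others by Lemma \ref{lem:common} (ii). Hence
Proposition \ref{prop:reduced} gives
\[
\tilde\xi^S(\us,\omega)=\zeta_F^S(2s_1+2s_2-1)\sum_{\chi\in X(\omega)}\
\sum_{\substack{(\fm,\fn)\text{ reduced}\\ \ff_\chi^S\mid\fm}}
\frac{\chi(\fn)}{N(\fm)^{s_1}N(\fn)^{s_2}}.
\]
If $\chi(\fn)\neq0$, then $\fn$ is prime to $\ff_\chi^S$, so
$(\ff_\chi^S\fm,\fn)$ is reduced if and only if $(\fm,\fn)$ is. The inner sum is
therefore $N(\ff_\chi^S)^{-s_1}W_\chi(\us)$, where
\[
W_\chi(\us)=\sum_{(\fm,\fn)\text{ reduced}}
\frac{\chi(\fn)}{N(\fm)^{s_1}N(\fn)^{s_2}}.
\]
Every pair is also uniquely of the form $(\fe^2\fm,\fe\fn)$ with $(\fm,\fn)$
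reduced: if the pair has exponents $(k,l)$ at $\fp$, then $\fe$ must have
exponent $\min(\lfloor k/2\rfloor,l)$. Summing over all pairs, we find
\[
\zeta_F^S(s_1)\,L^S(s_2,\chi)=L^S(2s_1+s_2,\chi)\,W_\chi(\us),
\]
which yields the formula.

Now let $\sigma_i=\Re(s_i)>1$. The multiple series over $\fd,\chi,\fm,\fn$ above
is majorized by
\[
\zeta_F^S(2\sigma_1+2\sigma_2-1)\,\zeta_F^S(\sigma_1)\,\zeta_F^S(\sigma_2)
\sum_{\chi\in X(\omega)}N(\ff_\chi^S)^{-\sigma_1}.
\]
Two members of $X(\omega)$ which agree on $\prod_{v\notin S}\fO_v^\times$ differ
by a character of the class group of $R$. The group $\fO_v^\times$ has
$2/|2|_v$ real valued characters, and the non-trivial ones have conductor of norm
at least $q_v$. So, with $h_R$ the class number of $R$,
\[
\sum_{\chi\in X(\omega)}N(\ff_\chi^S)^{-\sigma_1}
\leq h_R\prod_{v\notin S}\left(1+2\,|2|_v^{-1}q_v^{-\sigma_1}\right)<\infty.
\]
Thus the sum over $\chi$ and the series
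$\sum A_\omega(\fm,\fn)N(\fm)^{-s_1}N(\fn)^{-s_2}$ converge absolutely. For
trivial $\omega$ and $\us=(\sigma_1,\sigma_2)$, the latter is, by Lemma
\ref{lem:coeff}, a regrouping of the series of positive terms
\eqref{eq:tildexi}. Hence each series \eqref{eq:xi} converges absolutely too,
and all the rearrangements are justified.
\end{proof}

\begin{remark}
For $F=\Q$ and $S=\{\infty\}$, formula \eqref{eq:unweighted} reads
$2A_\omega(m\Z,n\Z)=A(m,n)+\omega(-1)A(m,-n)$. Combining the two characters
$\omega$, we obtain
\[
\xi_j^*(\us)=2^{-2s_2}\zeta(s_1)\,\zeta(2s_1+2s_2-1)
\sum_\chi\frac{\chi(-1)^{j-1}L(s_2,\chi)}{L(2s_1+s_2,\chi)\,f_\chi^{s_1}},
\]
summed over all primitive real Dirichlet characters, including the trivial one.
The display after \cite[Theorem 1.1]{KTW} has $2^{-2s_2-1}$ in front; the term
$m=n=1$ of \eqref{eq:shintani} confirms the factor $2^{-2s_2}$.
\end{remark}

\end{document}
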